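\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Sos}{Sos}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Sym}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\bS}{\mathbf S}
\newcommand{\be}{\mathbf e}

\title[Completely positive maps are rare in dimension seven]{Completely positive maps are rare\\ already in dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

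\begin{document}

\begin{abstract}
A linear map between matrix spaces is positive if it preserves positive semidefiniteness, and completely positive if its ampliations do so as well. Klep, McCullough, \v Sivic and Zalar considered positive maps from real symmetric $n\times n$ to real symmetric $m\times m$ matrices. They proved that the completely positive fraction tends to $0$ as $\max(n,m)\to\infty$, provided $\min(n,m)$ exceeds roughly $2.4\cdot10^8$. We lower this threshold to $7$ and show that the fraction is $\min(n,m)^{-\Theta(n^2m^2)}$ for all $n,m\ge7$. For complex matrix algebras we obtain the corresponding upper bound in the whole range $n,m\geq2$. The tools are the Gram matrix of maximal determinant, optimal transport and free probability.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Sym_n$ and $\HH_n$ for the real symmetric and the complex hermitian $n\times n$ matrices. Let $\Phi$ be a linear map $\Sym_n\to\Sym_m$ or a $*$-linear map $M_n(\CC)\to M_m(\CC)$. One calls $\Phi$ \textbf{positive} when $A\succeq0$ implies $\Phi(A)\succeq0$, \textbf{$k$-positive} when $\mathrm{id}_k\otimes\Phi$ is positive, and \textbf{completely positive (cp)} when it is $k$-positive for all $k$. In the complex case, the sum of a cp map and a cp map composed with transposition is called \textbf{decomposable}.

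Positive maps that are not cp serve as tests for entanglement. In the real symmetric case they correspond to nonnegative biquadratic forms that are not sums of squares, and they exist exactly when $n,m\ge3$ \cite{Cal73,Cho75}. In the complex case they exist exactly when $n,m\ge2$.

To measure how common they are, normalize by $\Tr\Phi(I_n)=nm$. The normalized positive maps form a convex body, of dimension
\[
D=\tbinom{n+1}2\tbinom{m+1}2-1\qquad\text{or}\qquad D_\CC=n^2m^2-1
\]
in the real and complex case, respectively. Let $p_{n,m}$ and $p^\CC_{n,m}$ be the fractions of the volume occupied by cp maps. Szarek, Werner and \.Zyczkowski \cite{SWZ08} estimated $p^\CC_{n,n}$. For unequal dimensions, Blekherman's method \cite{Ble06} led to the following result; see also Erg\"ur \cite{Erg}.

\begin{theorem}[Klep, McCullough, \v Sivic, Zalar \cite{KMSZ}]\label{thm:old}
There are explicit constants $c_0,C_0>0$ such that for all $n,m\ge3$,
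\[
\frac{c_0}{\sqrt{\min(n,m)}}<p_{n,m}^{1/D}<\frac{C_0}{\sqrt{\min(n,m)}},
\qquad
(p^\CC_{n,m})^{1/D_\CC}<\frac{C_0}{\sqrt{\min(n,m)}}.
\]
\end{theorem}

The upper bounds in \cite{KMSZ} drop below $1$ only when $\min(n,m)$ exceeds about $2.4\cdot10^8$ in the real case and $4.8\cdot10^8$ in the complex case. This paper treats a small fixed $n$.

\subsection{Main results and reader's guide}

\begin{theorem}\label{thm:main}
For every $n\ge7$,
\[
\limsup_{m\to\infty}p_{n,m}^{1/D}\le\min\Big(0.999,\ \frac{3.6}{\sqrt{n+1}}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
There are absolute constants $c,C>0$ such that
\[
\min(n,m)^{-CD}\le p_{n,m}\le\min(n,m)^{-cD}\qquad\text{for all }n,m\ge7.
\]
In particular, $p_{n,m}\to0$ whenever $\min(n,m)\geq7$ and $\max(n,m)\to\infty$.
\end{corollary}

Since $p_{n,m}=1$ for $n\le2$, the values left undecided are $n=3,4,5,6$. Our estimates do not settle them.

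Section \ref{sec:est} bounds the cone of nonnegative biforms from below and the cone of sums of squares from above. Section \ref{sec:maps} deduces the results on maps. Every decimal in the proofs is either an exact parameter or the rounded value of an explicit elementary expression.

\subsubsection{Maps between complex matrix algebras}
Here no threshold is needed, and cp maps are rare even among the $(n-1)$-positive maps.

\begin{theorem}\label{thm:complex}
Fix $n\ge2$.
\begin{enumerate}
\item For $1\le k<n$, the fraction $p^{(k)}_{n,m}$ of the normalized $k$-positive maps $M_n(\CC)\to M_m(\CC)$ that are cp satisfies
\[
\limsup_{m\to\infty}\,(p^{(k)}_{n,m})^{1/D_\CC}\le1-\big(1-\sqrt{k/n}\big)^2<1 .
\]
\item The fraction $p^{\rm dec}_{n,m}$ of the normalized positive maps that are decomposable satisfies
\[
\limsup_{m\to\infty}\,(p^{\rm dec}_{n,m})^{1/D_\CC}\le2.74\,(n+1)^{-\frac{n^2-1}{2n^2}},
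\]
which is less than $1$ for $n\ge7$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:complex}
There is an absolute constant $c>0$ such that $p^\CC_{n,m}\le\min(n,m)^{-cD_\CC}$ for all $n,m\ge2$.
\end{corollary}

\subsubsection{Comparison with earlier work}
The upper bounds for the volume ratio in \cite{Ble06,KMSZ} come from the mean width of one body and the mean gauge of the other. For fixed $n$, inserting the limiting Gaussian constants in that argument gives a threshold of about $30$. We get to $7$ by combining three ingredients:
\begin{itemize}
\item a second moment bound for the Gram matrix of maximal determinant (Lemma \ref{lem:gram});
\item a weighted transport inequality in place of Urysohn's inequality (Lemma \ref{lem:transport});
\item a quadratic deformation of a Gaussian positive map (Subsection \ref{ssec:pos}).
\end{itemize}

Shifted Gaussian positive maps with one dimension fixed, and the proof of their $k$-positivity by compression and a finite net, are due to Collins, Hayden and Nechita \cite{CHN}. They showed that such maps are indecomposable for $n>16$, a statement about their model rather than about volume. Theorem \ref{thm:complex}(1) is a short combination of their compression argument with a homothety. Our use of transport follows Talagrand \cite{Tal96} and Cordero-Erausquin \cite{Cor02}, with a matrix weight in the spirit of Stein kernels. The proof of Lemma \ref{lem:gram} is a one-sided version of the change of variables behind the Schwinger--Dyson equations.

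\section{Entropy estimates for biforms}\label{sec:est}

In this section $n\ge7$ is fixed, and all limits and $o(1)$ terms refer to $m\to\infty$. Put
\[
N=nm,\qquad d=\tbinom{n+1}2,\qquad M=d\tbinom{m+1}2=D+1.
\]
Every normalized trace is denoted by $\tau$. Symmetric matrices carry the inner product $\langle A,B\rangle=\tau(AB)$ and its norm $\|\cdot\|_2$. The operator norm is $\|\cdot\|$.

Let $\cV=\Sym_n\otimes\Sym_m\subseteq\Sym_N$. It consists of the block matrices $F=(F_{ij})_{i,j\le n}$ with $F_{ij}=F_{ji}\in\Sym_m$. Write $F[x]=\sum x_ix_jF_{ij}$ and identify $F$ with the biquadratic biform $y^*F[x]y$. If $\Gamma$ denotes transposition of the first tensor factor, then $\pr(G)=\frac12(G+G^\Gamma)$ is the orthogonal projection $\Sym_N\to\cV$. It preserves $\tau$, and $G$ is a Gram matrix of $F$ exactly when $\pr(G)=F$. So the cones of nonnegative biforms and of sums of squares are
\[
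\Pos=\{F\in\cV: F[x]\succeq0\text{ for all }x\in\RR^n\},\qquad
\Sos=\{\pr(G):G\succeq0\}.
\]

Let $Z$ be the centered Gaussian vector in $\cV$ with covariance $\frac1M\mathrm{id}$, and let $h$ denote differential entropy on $\cV$. For $K\in\{\Pos,\Sos\}$ let $F_K$ have density proportional to $e^{-M\tau(F)}$ on $K$. Then $\EE\tau(F_K)=1$. Define
\[
\rho(K)=\exp\frac{h(F_K)-h(Z)}M .
\]
We have $h(F_K)=M+\log\int_Ke^{-M\tau}$. This integral is the volume of the base $K\cap\{\tau=1\}$ times a factor independent of $K$. Hence
\begin{equation}\label{eq:ratio}
\frac{\operatorname{Vol}(\Sos\cap\{\tau=1\})}{\operatorname{Vol}(\Pos\cap\{\tau=1\})}
=\Big(\frac{\rho(\Sos)}{\rho(\Pos)}\Big)^M .
\end{equation}
Moreover $F_K$ maximizes entropy on $K$ for its mean trace. So every bounded random $F\in K$ with a density satisfies
\begin{equation}\label{eq:gibbs}
\rho(K)\ge\frac1{\EE\tau(F)}\exp\frac{h(F)-h(Z)}M .
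\end{equation}

\subsection{Gaussian biforms}

Choose an orthogonal basis $A_1=I_n/\sqrt d,A_2,\dots,A_d$ of $\Sym_n$ with $\tau(A_\alpha^2)=1/d$. Then
\begin{equation}\label{eq:cov}
\sum_\alpha(A_\alpha)_{ij}(A_\alpha)_{kl}=\frac{\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{n+1},
\qquad\sum_\alpha A_\alpha^2=I_n .
\end{equation}
We have $Z=\sum_\alpha A_\alpha\otimes X_\alpha$, where the $X_\alpha$ are independent $m\times m$ GOE matrices of variance $\EE\tau(X_\alpha^2)=1$. For $0<\nu\le1$ define $Z_\nu$ by replacing $A_1$ with $\nu A_1$. Thus $h(Z_\nu)=h(Z)+\frac Md\log\nu$.

Let $s_1,s_2,\dots$ be free standard semicircular elements; see \cite{NS06} for the basic facts of free probability. We use three published results.
\begin{enumerate}
\item[(F1)] For a fixed noncommutative polynomial $Q$ with matrix coefficients, $\tau(Q(X))\to\tau(Q(s))$ in $L^2$, and $\|Q(X)\|\to\|Q(s)\|$ in probability (Voiculescu's asymptotic freeness, and Schultz \cite{Sch05}).
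\item[(F2)] For symmetric matrices $j_\alpha$ and any $Q\succ0$, one has $\|\sum j_\alpha\otimes s_\alpha\|\le\|Q^{-1}+\sum j_\alpha Qj_\alpha\|$ (Lehner \cite{Leh99}).
\item[(F3)] For symmetric $j_\alpha$ and any pairing of $\{1,\dots,2k\}$, the sum of $\tau(j_{\alpha_1}\cdots j_{\alpha_{2k}})$ over all indices that are constant on pairs is at most $\tau((\sum j_\alpha^2)^k)$ (Buchholz \cite{Buc01}).
\end{enumerate}
By (F1), (F2) with $Q=I$, and Gaussian concentration, the event $\|Z\|>2.005$ has probability exponentially small in $m$.

The derivative of $F\mapsto\pr(F^2)$ is the self-adjoint operator
\[
J_F:\cV\to\cV,\qquad J_FH=\pr(FH+HF).
\]
Both volume estimates involve its determinant. With the Catalan numbers $C_k$, set
\begin{gather*}
c_\nu=\frac{n+2}{2(n+1)}-\frac{1-\nu^2}d,\qquad
w_k=C_kC_{k+1}\Big(\frac{d-1}d\,c_\nu^k+\frac1d\Big),\\
\ell(\beta,\nu)=\sum_{k=1}^5\frac{\beta^{2k}w_k}{2k}+\frac{\beta^{12}w_6}{12(1-0.93^2)} .
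\end{gather*}
For $k=1,\dots,6$ the products $C_kC_{k+1}$ are $2,10,70,588,5544,56628$.

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item Let $\beta\ge0$, and let $\chi:\cV\to[0,1]$ be an even Borel function that vanishes where $\beta\|J_F\|>0.93$. Then
\[
\tfrac1M\,\EE\log\det\big(\mathrm{id}\pm\beta\chi(Z_\nu)J_{Z_\nu}\big)\ge-\ell(\beta,\nu)-o(1).
\]
\item If $\nu^2=0.4$, then $\|J_{Z_\nu}\|<3.1$ with probability $1-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_\alpha$ be the operator $B\mapsto\frac12(A_\alpha B+BA_\alpha)$ on $\Sym_n$, with $\nu A_1$ in place of $A_1$. Then $J_{Z_\nu}$ is the restriction of
\[
\sum_\alpha j_\alpha\otimes(X_\alpha\otimes I+I\otimes X_\alpha)
\]
to the tensors in $\Sym_n\otimes\RR^m\otimes\RR^m$ fixed by the flip of the last two factors. Let $\Pi$ project $\Sym_n$ onto $\RR I_n$. By \eqref{eq:cov},
\begin{equation}\label{eq:j}
\sum_\alpha j_\alpha^2=c_\nu(1-\Pi)+\Big(1-\frac{1-\nu^2}d\Big)\Pi,\qquad
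\sum_\alpha j_\alpha\Pi j_\alpha=\frac{1-\Pi+\nu^2\Pi}d .
\end{equation}

(1) The projection onto the flip-invariant tensors is $\frac12(1+\text{flip})$. The flip contributes $O(m)=o(M)$ to $\EE\Tr J_{Z_\nu}^{2k}$. By (F1) and the free Wick formula, $\frac1M\EE\Tr J_{Z_\nu}^{2k}$ therefore converges to a sum of
\[
\sum_i\tbinom{2k}{2i}C_iC_{k-i}=C_kC_{k+1}
\]
terms of the kind bounded in (F3). By \eqref{eq:j} the limit is at most $w_k$.

Now expand the logarithm in a power series. The odd terms have mean zero because $\chi$ is even. For $k\ge6$ use $\Tr(\beta\chi J)^{2k}\le0.93^{2k-12}\Tr(\beta J)^{12}$.

(2) Apply (F2) with $Q=1.15(1-\Pi)+2.5\,\Pi$. For $n\ge7$ we have $d\ge28$ and $c_\nu\le0.5411$. The eigenvalues of $Q^{-1}+\sum j_\alpha Qj_\alpha$ are
\[
1.55-\frac{0.15}d\qquad\text{and}\qquad\frac1{1.15}+1.15\,c_\nu+\frac{1.35}d<1.541 .
\]
Since $\|J_{Z_\nu}\|\le2\|\sum j_\alpha\otimes X_\alpha\|$, the claim follows from (F1).
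\end{proof}

\subsection{Nonnegative biforms}\label{ssec:pos}

The goal of this subsection is the following lower bound.

\begin{theorem}\label{thm:pos}
We have $\liminf\rho(\Pos)\ge\sqrt{(n+1)/8}$. In addition:
\[
\begin{array}{c|ccccc}
n&7&8&9&10&11\\\hline
\liminf\rho(\Pos)\ \ge&1.189&1.24&1.29&1.33&1.38
\end{array}
\]
\end{theorem}

We first bound the bottom of the spectrum of a quadratic polynomial in semicircular elements.

\begin{lemma}\label{lem:edge}
Let $\sigma,\beta,b>0$ with $4\beta\sigma<1$. Put
\[
\theta=\sqrt{1-4\beta\sigma},\qquad\gamma=\frac{\sigma\theta(1+\theta)}2,\qquad
\lambda=2\sigma-3\beta\sigma^2+\frac{(n-1)b^2}{b+\gamma}.
\]
Then
\[
\sigma s_1+\beta\sigma^2(s_1^2-1)+b\sum_{j=2}^n(s_j^2-1)\succeq-\lambda .
\]
\end{lemma}

\begin{proof}
Consider the free positive elements
\[
x_1=\sigma(s_1+2)(1-2\beta\sigma+\beta\sigma s_1),\qquad
x_j=bs_j^2+\frac{\gamma^2}{b+\gamma}\quad(j\ge2).
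\]
After expanding, the claim reads $\sum_jx_j\succeq(n-1)\gamma$.

For a standard semicircular $s$ we have
\[
\tau\big((\zeta+s)^{-1}\big)=\frac{\zeta-\sqrt{\zeta^2-4}}2\quad(\zeta\ge2),\qquad
\tau\big((\zeta+s^2)^{-1}\big)=\frac{\sqrt{1+4/\zeta}-1}2\quad(\zeta>0).
\]
These formulas, with partial fractions for $j=1$, give $\tau(x_j^{-1})=1/\gamma$ for every $j$. By Cauchy--Schwarz, $\gamma|\langle\psi,1\rangle|^2\le\langle x_j\psi,\psi\rangle$ for all $\psi\in L^2(s_j)$.

On the free product Hilbert space this says $x_j\succeq\gamma(1-P_j)$, where $P_j$ projects onto the words whose first letter comes from the $j$th factor. The $P_j$ are mutually orthogonal, so summing over $j$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Take $\nu^2=0.4$ and $\beta=0.3$. The blocks $Z_{11},\dots,Z_{1n}$ of $Z_\nu$ are independent GOE matrices. The first has variance $\sigma^2=\frac2{n+1}-\frac{0.6}d$, and the others have variance $\frac1{n+1}$. Define
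\[
\Psi(F)=F+\beta\Big(\pr(F^2)-\Big(\sigma^2+\frac{n-1}{n+1}\Big)I\Big).
\]
Then $\tau(\Psi(Z_\nu))\to0$ in probability, and
\[
\Psi(Z_\nu)[e_1]=Z_{11}+\beta(Z_{11}^2-\sigma^2I)+\beta\sum_{j\ge2}\Big(Z_{1j}^2-\frac I{n+1}\Big).
\]
Let $\lambda$ be given by Lemma \ref{lem:edge} with $b=\beta/(n+1)$, and fix $\varepsilon>0$. By (F1), the last matrix is $\succeq-(\lambda+\varepsilon/2)I$ with probability $1-o(1)$. By $O(n)$-invariance the same holds with any fixed unit vector in place of $e_1$.

For unit vectors $x,x'$ we have $\|F[x]-F[x']\|\le2\|F\|\,|x-x'|$, and $\|\Psi(Z_\nu)\|$ converges in probability. A union bound over a net of $S^{n-1}$, chosen independently of $m$, shows that $\Psi(Z_\nu)+(\lambda+\varepsilon)I\in\Pos$ with probability $1-o(1)$.

Together with Lemma \ref{lem:det}(2), this gives a bounded set $\mathcal E=-\mathcal E\subseteq\cV$ that contains $Z_\nu$ with probability $1-o(1)$ and on which
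\[
\beta\|J_F\|<0.93,\qquad\tau(\Psi(F))\le\varepsilon,\qquad\Psi(F)+(\lambda+\varepsilon)I\in\Pos .
\]
The derivative $\mathrm{id}+\beta J_F$ of $\Psi$ is positive definite on the convex set $\{\beta\|J_F\|<1\}$, so $\Psi$ is injective there.

Let $Z'$ be $Z_\nu$ conditioned on $\mathcal E$. Then $h(Z')=h(Z_\nu)+o(M)$. A change of variables and Lemma \ref{lem:det}(1) with $\chi=1_{\mathcal E}$ give
\[
\frac{h(\Psi(Z'))-h(Z)}M\ge\frac{\log\nu}d-\ell(\beta,\nu)-o(1).
\]
Apply \eqref{eq:gibbs} to $\Psi(Z')+(\lambda+\varepsilon)I$ and let $\varepsilon\to0$. We obtain
\begin{equation}\label{eq:posbound}
\liminf\rho(\Pos)\ge\nu^{1/d}e^{-\ell(\beta,\nu)}/\lambda .
\end{equation}

Both $c_\nu$ and $1/d$ decrease with $n$ for $n\geq 7$. Hence $\ell(\beta,\nu)$ is at most its value at $n=7$, whose six terms are bounded by
\[
0.050172+0.006440+0.001603+0.000571+0.000264+0.001113<0.0602 .
\]
The formula for $\lambda$ gives
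\[
\begin{array}{c|ccccc}
n&7&8&9&10&11\\\hline
\lambda\ \le&0.77903&0.7487&0.7215&0.6971&0.6751
\end{array}
\]
and \eqref{eq:posbound} yields the table in the theorem. For instance, at $n=7$ we have $0.4^{1/56}e^{-0.0602}>0.92629>1.189\cdot0.77903$.

The general bound follows from the same argument with $\beta=0$, $\nu=1$ and $\lambda=2\sqrt{2/(n+1)}$.
\end{proof}

\subsection{Sums of squares biforms}

We now turn to the upper bound.

\begin{theorem}\label{thm:sos}
The quantity $\limsup\rho(\Sos)$ is at most $1.187$ for $n=7$, at most $1.2$ for $n=8$, and at most $1.26$ for $n\ge9$.
\end{theorem}

The proof needs three lemmas. Put $R=4n/(n+1)$.

\begin{lemma}\label{lem:gram}
Let $G$ be the positive definite Gram matrix of $F_{\Sos}$ with maximal determinant. Then $\EE\|G\|_2^2\le N(N+1)/M\le R$.
\end{lemma}

\begin{proof}
On $\{W\in\cV:W\succ0\}$ consider $\Lambda(W)=\pr(W^{-1})$. It is the gradient of the strictly concave function $\tau(\log W)$, so it is injective. Write $G=W^{-1}$. The derivative of $\Lambda$ is minus the compression to $\cV$ of the positive definite operator
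\[
\cD_G:\Sym_N\to\Sym_N,\qquad\cD_GH=GHG,\qquad\det\cD_G=(\det G)^{N+1}.
\]

An interior point $F$ of $\Sos$ has a positive definite Gram matrix, and its positive semidefinite Gram matrices form a compact set. The one of maximal determinant satisfies $G^{-1}\perp\ker\pr$, that is, $G^{-1}\in\cV$. Thus $\Lambda$ is a diffeomorphism onto the interior of $\Sos$, and $W^{-1}$ is the Gram matrix of $\Lambda(W)$ with maximal determinant.

For $\varepsilon>0$, the translation $W\mapsto W+\varepsilon I$ induces an injective smooth map of the interior of $\Sos$ into itself,
\[
F\longmapsto\pr(G_\varepsilon),\qquad G_\varepsilon=G(I+\varepsilon G)^{-1}.
\]
Its Jacobian is the ratio of the determinants of the compressions of $\cD_{G_\varepsilon}$ and $\cD_G$ to $\cV$.

We have $0\prec\cD_{G_\varepsilon}\preceq\cD_G$, so the eigenvalues of the first form relative to the second lie in $(0,1]$. By interlacing, restricting both forms to a subspace cannot decrease the product of these eigenvalues. The Jacobian is therefore at least
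\[
\frac{\det\cD_{G_\varepsilon}}{\det\cD_G}=\det(I+\varepsilon G)^{-(N+1)}\ge e^{-\varepsilon N(N+1)\tau(G)} .
\]
Changing variables in $\int_{\Sos}e^{-M\tau}$ gives
\[
1\ge\EE\exp\big(M\tau(G-G_\varepsilon)-\varepsilon N(N+1)\tau(G)\big).
\]
Jensen's inequality and $\EE\tau(G)=1$ yield $M\,\EE\tau\big(G^2(I+\varepsilon G)^{-1}\big)\le N(N+1)$. Let $\varepsilon\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $0\le\beta\le0.23$ and $Y=Z-2\beta(\pr(Z^2)-I)$. For every $t\in\RR$,
\[
\limsup\rho(\Sos)\le e^{\ell(\beta,1)}\Big(t+\sqrt{R\,\limsup\EE\|(Y-t)_+\|_2^2}\Big),
\]
where $(\cdot)_+$ denotes the positive part.
\end{lemma}

\begin{proof}
By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vil03}, there is a gradient $T$ of a convex function such that $T(Z)$ has the law of $F_{\Sos}$. Its almost everywhere derivative $\nabla T\succeq0$ satisfies the Monge--Amp\`ere equation. Hence
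\[
h(F_{\Sos})-h(Z)=\EE\log\det\nabla T(Z).
\]

Let $\chi(F)\in[0,1]$ be a fixed Lipschitz function of $\|F\|$, equal to $1$ for $\|F\|\le2.005$ and to $0$ for $\|F\|\ge2.01$. Set $\cA(F)=\mathrm{id}-\beta\chi(F)J_F$. Where $\chi\ne0$ we have $\beta\|J_F\|\le2\beta\|F\|<0.93$. So $\cA$ is positive definite, bounded and Lipschitz.

The inequality of arithmetic and geometric means gives $\det\cA\cdot\det\nabla T\le(\frac1M\Tr(\cA\nabla T))^M$. By Jensen's inequality and Lemma \ref{lem:det}(1),
\[
\rho(\Sos)\le e^{\ell(\beta,1)+o(1)}\cdot\tfrac1M\,\EE\Tr(\cA\nabla T).
\]
The distributional derivative of $T$ is a positive semidefinite matrix-valued measure with absolutely continuous part $\nabla T$. Since $\cA\succeq0$ and $T(Z)\in L^2$, Gaussian integration by parts gives
\[
\tfrac1M\,\EE\Tr(\cA\nabla T)\le\EE\langle\widetilde Y,T(Z)\rangle,\qquad
\widetilde Y=\cA(Z)Z-\tfrac1M(\dv\cA)(Z).
\]
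Here $\dv\cA=\sum_k(\partial_{E_k}\cA)E_k$ for an orthonormal basis $(E_k)$ of $\cV$.

Now $J_ZZ=2\pr(Z^2)$ and $\sum_kJ_{E_k}E_k=2M\pr(\EE Z^2)=2MI$. Therefore $\widetilde Y=Y$ whenever $\|Z\|<2.005$. The complementary event has exponentially small probability, and on it $\|\widetilde Y-Y\|_2$ is bounded by a polynomial in $m$ and $\|Z\|$. Thus $\EE\|\widetilde Y-Y\|_2^2\to0$. Since $\EE\|T(Z)\|_2^2\le R$ by Lemma \ref{lem:gram}, replacing $\widetilde Y$ by $Y$ costs $o(1)$.

Finally, let $G$ be the Gram matrix of $T(Z)$ from Lemma \ref{lem:gram}. Because $Y\in\cV$ and $G\succeq0$,
\[
\langle Y,T(Z)\rangle=\langle Y,G\rangle\le t\,\tau(G)+\|(Y-t)_+\|_2\|G\|_2 .
\]
Take expectations and apply Cauchy--Schwarz.
\end{proof}

To describe the limit of $Y$, put
\[
r=\frac{n+3}{(n+1)^2},\qquad\omega^2=\frac{2(n-1)(n+2)}{(n+1)^4},\qquad\kappa_2=1-r^2-2\omega^2 .
\]

\begin{lemma}\label{lem:limit}
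The mean spectral distribution of $Y$ converges in moments to that of
\[
y=s-\beta(1+r)(s^2-1)-\beta\omega(ss'+s's)-\beta\xi .
\]
Here $s,s'$ are standard semicircular, $\xi$ is bounded and self-adjoint, and $s$ is free from $\{s',\xi\}$. The joint distribution is invariant under $s'\mapsto-s'$, and
\[
\tau(\xi)=0,\qquad\tau(\xi^2)=\kappa_2,\qquad\tau(\xi^3)\ge0,\qquad\tau(\xi^4)\le2.07\,\kappa_2^2 .
\]
\end{lemma}

\begin{proof}
We have $Y=Z-\beta(Z^2-I)-\beta((Z^2)^\Gamma-I)$. Let $\be=(A_\alpha)_\alpha$ be a block column, and let $\bS$ be the symmetric block matrix with $\bS_{\alpha\alpha'}=A_{\alpha'}A_\alpha$. By (F1), the pair $(Z,(Z^2)^\Gamma)$ converges in moments to
\begin{equation}\label{eq:pair}
\Big(\sum\be_\alpha\otimes s_\alpha,\ \sum\bS_{\alpha\alpha'}\otimes s_\alpha s_{\alpha'}\Big).
\end{equation}

Identify $\RR^d\otimes\RR^n$ with $\Sym_n\otimes\RR^n$. By \eqref{eq:cov}, $\bS$ acts by $U_{jk,i}\mapsto(U_{ij,k}+U_{ik,j})/(n+1)$. Its eigenvalues on the fully symmetric tensors and on their complement are
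\[
\lambda_1=\frac2{n+1},\qquad\lambda_2=-\frac1{n+1}.
\]
The multiplicities are $nk_1$ and $nk_2$, where $k_1=(n+1)(n+2)/6$ and $k_2=(n^2-1)/3$.

Also $\be^*\be=I$, $\be^*\bS\be=rI$ and $\sum_\alpha\bS_{\alpha\alpha}=I$, and the blocks of $\be$ and $\bS\be$ are symmetric. Each power of $\bS$ is a linear combination of $\bS$ and the identity. Hence, for every $j\ge0$, the blocks of $\bS^j\be$ are symmetric, $\be^*\bS^j\be$ is scalar, and
\[
\sum_\alpha(\bS^j)_{\alpha\alpha}=(k_1\lambda_1^j+k_2\lambda_2^j)I .
\]

A mixed moment of \eqref{eq:pair} is a sum over noncrossing pairings. Each pairing can be evaluated by repeatedly contracting two neighboring semicircular elements. By the preceding paragraph, each contraction produces one of the following:
\begin{itemize}
\item a quadratic factor with coefficients $\bS^j$;
\item a linear factor with coefficients $\bS^j\be$;
\item one of the scalars $\be^*\bS^j\be$ and $k_1\lambda_1^j+k_2\lambda_2^j$.
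\end{itemize}
The same rules hold for a scalar symmetric matrix $S$ with eigenvalues $\lambda_i$ of multiplicities $k_i$, together with a unit vector $e$ satisfying $e^*Se=r$.

On the span of $e$ and $Se$, such an $S$ has matrix $\left(\begin{smallmatrix}r&\omega\\\omega&r'\end{smallmatrix}\right)$, where $r'=\lambda_1+\lambda_2-r=-2/(n+1)^2$. Indeed, $(\lambda_1-r)(r-\lambda_2)=\omega^2$. So \eqref{eq:pair} has the same distribution as
\[
\big(s,\ rs^2+\omega(ss'+s's)+r's'^2+\lambda_1\xi_1+\lambda_2\xi_2\big),
\]
where $s,s',\xi_1,\xi_2$ are free and $\xi_i$ is free Poisson of rate $k_i-1$. The sums over pairings and the moments of this pair are both polynomials in $k_1,k_2$. Therefore the conclusion also holds when the $k_i$ are not integers.

Let $\xi$ be $r's'^2+\lambda_1\xi_1+\lambda_2\xi_2$ minus its mean. Since $k_1\lambda_1+k_2\lambda_2=1$, this gives the formula for $y$. For $j\ge2$ the free cumulants of $\xi$ are
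\[
\kappa_j=r'^j+(k_1-1)\lambda_1^j+(k_2-1)\lambda_2^j .
\]
As $k_1\lambda_1^2+k_2\lambda_2^2=1$, the second one equals $1-r^2-2\omega^2\ge0.92$. Further, $(n+1)^3\kappa_3\ge8(k_1-1)-k_2>0$, and $\kappa_4\le\lambda_1^2\kappa_2\le\kappa_2/16\le0.07\kappa_2^2$. Finally, $\tau(\xi^3)=\kappa_3$ and $\tau(\xi^4)=2\kappa_2^2+\kappa_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sos}]
Take $\beta=0.23/(1+r)$. Put $H=\beta\xi$ and $\eta^2=\tau(H^2)=\beta^2\kappa_2\le0.0529$. Then
\[
y-0.5932=q-\beta\omega(ss'+s's)-H,\qquad q=(s-0.4)(0.908-0.23s).
\]
Write $q=q_+-v$, where $v\geq 0$ is the negative part of $q$. Define the functions of $s$
\[
g=\frac23\cdot\frac{\sqrt v}{v+0.18},\qquad\phi=g\sqrt v,
\]
and the numbers
\[
\mu=\tau\Big(\frac v{v+0.18}\Big),\qquad a=\tau(g^2),\qquad t=0.5932+a\eta^2 .
\]
Directly from the definitions,
\begin{equation}\label{eq:phi}
\tau(\phi)=\tfrac23\mu,\qquad\tau(\phi^2)+0.18\,a=\tfrac49\mu,\qquad g^2\le0.62 .
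\end{equation}

\medskip
\noindent\textbf{Claim 1:} $\tau(q_+^2)<0.07643$ and $0.485<\mu<0.63$.
\medskip

Let $\varsigma$ be the semicircle law on $[-2,2]$, and let $I_k=\int_{0.4}^2x^k\,d\varsigma(x)$. Then
\[
I_0=\frac12-\frac{\arcsin0.2}\pi-\frac{\sqrt{3.84}}{10\pi},\qquad I_1=\frac{3.84^{3/2}}{6\pi},
\]
and $(k+2)I_k=3\cdot0.4^{k-1}I_1+4(k-1)I_{k-2}$ for $k\geq2$. To six decimals,
\[
(I_0,\dots,I_4)=(0.373530,\ 0.399205,\ 0.493291,\ 0.677051,\ 0.999357).
\]
Integrating $(x-0.23x^2-0.3632)^2$ over $[0.4,2]$ gives $\tau(q_+^2)=0.07642\ldots$. Next,
\[
\mu=1-I_0-0.18\int_{-2}^{0.4}\frac{d\varsigma(x)}{0.23x^2-x+0.5432}.
\]
This integral is elementary, by partial fractions and the substitution $x=-2\cos\psi$. It equals $0.7819\ldots$, so $\mu=0.4857\ldots$.

\medskip
\noindent\textbf{Claim 2:} $\|(y-t)_+\|_2^2+0.32\,a\eta^2\le\tau(q_+^2)+2\beta^2\omega^2+0.347\,\eta^2$.
\medskip

For every $W\succeq0$ we have $\|(y-t)_+\|_2\le\|y-t+W\|_2$. Choose
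\[
W=(\sqrt v+gH)^*(\sqrt v+gH)=v+\phi H+H\phi+Hg^2H .
\]
Writing $x^\circ=x-\tau(x)$, we get
\begin{multline*}
y-t+W=q_+-\beta\omega(ss'+s's)+\big[a(H^2)^\circ-(1-2\tau(\phi))H\big]\\
+\phi^\circ H+H\phi^\circ+H(g^2)^\circ H .
\end{multline*}
These six terms are mutually orthogonal. The second is the only one that is odd in $s'$, and the others are orthogonal because $s$ and $H$ are free.

The cross term in the squared norm of the bracket is nonpositive, since $\tau(H^3)\ge0$ and $\tau(\phi)<\frac12$. Moreover,
\[
\|(H^2)^\circ\|_2^2\le1.07\eta^4,\qquad\|H(g^2)^\circ H\|_2^2=\eta^4(\tau(g^4)-a^2),\qquad a^2\le\tau(g^4)\le0.62\,a .
\]
Hence
\begin{multline*}
\|y-t+W\|_2^2\le\tau(q_+^2)+2\beta^2\omega^2\\
+\eta^2\Big[(1-2\tau(\phi))^2+2\tau(\phi^2)-2\tau(\phi)^2+1.07\cdot0.62\,\eta^2a\Big].
\end{multline*}
We have $1.07\cdot0.62\,\eta^2<0.04$. So, after adding $0.32\,a$ to the last bracket, \eqref{eq:phi} and Claim 1 bound it by
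\[
1-\tfrac83\mu+\tfrac89\mu^2+\tfrac89\mu=\tfrac19+\tfrac89(1-\mu)^2<0.347 .
\]
This proves Claim 2.

\medskip
By Lemma \ref{lem:limit}, $\EE\|(Y-t)_+\|_2^2\to\|(y-t)_+\|_2^2$. Combine Lemma \ref{lem:transport} with the two claims and the inequality $\sqrt{Rx}\le0.08R+x/0.32$. The result is $\limsup\rho(\Sos)\le e^{\ell(\beta,1)}B$, where
\[
B=0.5932+0.08R+\frac{0.07643+\beta^2(2\omega^2+0.347\kappa_2)}{0.32}.
\]
The entries of the following table are upper bounds.
\[
\begin{array}{c|cccccc}
n&R&\beta^2&2\omega^2+0.347\kappa_2&B&\ell(\beta,1)&e^{\ell}B\\\hline
7&7/2&0.03957&0.373&1.1582&0.0245&1.187\\
8&32/9&0.04101&0.369&1.1638&0.025&1.2\\
\ge9&4&0.0529&0.370&1.2133&0.033&1.26
\end{array}
\]
The last row uses $2\omega^2\le0.0352$, $\kappa_2\le1-2\omega^2$, $c_1\le0.55$ and $d\ge45$.
\end{proof}

\section{Positive maps and biforms}\label{sec:maps}

\subsection{Comparing the cones of positive and completely positive maps}

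Associate to $\Phi:\Sym_n\to\Sym_m$ the unique $F\in\cV$ with $F[x]=\Phi(xx^*)$. This linear bijection carries the positive maps onto $\Pos$ and the cp maps onto $\Sos$ \cite[Proposition 3.1]{KMSZ}. The normalization $\Tr\Phi(I_n)=nm$ becomes $\tau(F)=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:ratio},
\[
p_{n,m}^{1/D}\le p_{n,m}^{1/M}=\rho(\Sos)/\rho(\Pos).
\]
Theorems \ref{thm:pos} and \ref{thm:sos} bound the upper limit of this ratio by $1.26\sqrt{8/(n+1)}$ for all $n\ge7$. That is less than $3.6/\sqrt{n+1}$, and it is less than $0.99$ for $n\ge12$.

The same theorems give $1.187/1.189$ for $n=7$, $1.2/1.24$ for $n=8$, and $1.26/1.29$ for $9\le n\le11$. All three numbers are below $0.999$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The lower bound follows from Theorem \ref{thm:old}. For the upper bound assume $n\le m$, which is allowed since $p_{n,m}=p_{m,n}$. If $n\ge C_0^4$, Theorem \ref{thm:old} gives $p_{n,m}^{1/D}\le n^{-1/4}$.

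Only finitely many $n\ge7$ remain. For each of them, $p_{n,m}<1$ for all $m\ge3$, because the closed cones $\Sos\subseteq\Pos$ are different \cite{Cho75}. Theorem \ref{thm:main} then gives $\sup_{m\ge n}p_{n,m}^{1/D}<1$. Hence one $c>0$ works for all $n$.
\end{proof}

\subsection{Extension to complex matrices}

Identify $\Phi:M_n(\CC)\to M_m(\CC)$ with its Choi matrix $(\Phi(E_{ij}))_{i,j}\in\HH_N$. The normalization is again $\tau=1$. The map is $k$-positive exactly when its Choi matrix has a positive semidefinite compression to $E\otimes\CC^m$ for every $k$-dimensional subspace $E\subseteq\CC^n$; see \cite[Section 2]{CHN}. It is cp exactly when the Choi matrix itself is positive semidefinite.

\begin{proof}[Proof of Theorem \ref{thm:complex}]
(1) A uniformly distributed normalized cp map has Choi matrix $G=XX^*/\tau(XX^*)$, where $X$ is an $N\times N$ matrix of independent standard complex Gaussians \cite{ZS01}. The compression of $XX^*$ to a fixed $E\otimes\CC^m$ is the Wishart matrix of a $km\times nm$ Gaussian matrix.

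The extreme eigenvalues of Wishart matrices converge to the edges of the Marchenko--Pastur law \cite[Theorem 5.11]{BS10}. Hence, in probability, $\|G\|\to4$, and the least eigenvalue of the compression of $G$ tends to $(1-\sqrt{k/n})^2$.

Fix $0<\delta<(1-\sqrt{k/n})^2$. Using a finite net of subspaces $E$, we see that with probability $1-o(1)$ all these compressions are $\succeq\delta I$. Thus the homothety $G\mapsto(G-\delta I)/(1-\delta)$ sends a fraction $1-o(1)$ of the normalized cp maps to normalized $k$-positive maps. It multiplies volumes by $(1-\delta)^{-D_\CC}$, so
\[
p^{(k)}_{n,m}\le(1+o(1))(1-\delta)^{D_\CC}.
\]

(2) The cone of decomposable maps is $\Dec=\{G_1+G_2^\Gamma:G_1,G_2\succeq0\}$. Embed $\HH_N$ isometrically in $\HH_N\oplus\HH_N$ by $F\mapsto F\oplus F^\Gamma$. The image $\cV$ has dimension $M=N^2$ and contains the identity. The cone $\Dec$ becomes the orthogonal projection of the positive semidefinite cone onto $\cV$. Define $Z$ and $\rho$ as in Section \ref{sec:est}. Both direct summands of $Z$ are GUE matrices of variance $1$.

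On $\HH_N\oplus\HH_N$ we have $\det\cD_G=(\det G)^{2N}$, where $G$ has size $2N$. The proof of Lemma \ref{lem:gram} therefore gives $\EE\|G\|_2^2\le4N^2/M=4$. The proof of Lemma \ref{lem:transport}, with $\cA=\mathrm{id}$ and $t=0.4$, then yields
\[
\limsup\rho(\Dec)\le0.4+2\sqrt{I_2-0.8I_1+0.16I_0}<1.37 .
\]

Let $\Pos_\CC$ be the cone of positive maps. Multiply the component of $Z$ along $I_n\otimes\HH_m$ by $\nu=(n+1)^{-1/2}$. This changes the entropy by $\frac M{n^2}\log\nu$. The compression of the resulting matrix $Z_\nu$ to $\CC x\otimes\CC^m$ is a GUE matrix of variance
\[
\frac1n-\frac{1-\nu^2}{n^2}=\frac1{n+1}.
\]
By the net argument of Subsection \ref{ssec:pos}, $Z_\nu+(2/\sqrt{n+1}+\varepsilon)I\in\Pos_\CC$ with probability $1-o(1)$. Conditioning as before and applying \eqref{eq:gibbs}, we get
\[
\liminf\rho(\Pos_\CC)\ge\tfrac12\,\nu^{1/n^2}\sqrt{n+1}=\tfrac12(n+1)^{\frac{n^2-1}{2n^2}} .
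\]
The analogue of \eqref{eq:ratio} gives the stated bound. That bound decreases with $n$, and it is below $1$ at $n=7$ because $8^{24/49}>2.76$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complex}]
We have $p^\CC_{n,m}=p^\CC_{m,n}$. Transposition on a $2\times2$ corner shows that $p^\CC_{n,m}<1$ for $n,m\ge2$. Now argue as for Corollary \ref{cor:main}, using Theorem \ref{thm:old} for large $n$ and Theorem \ref{thm:complex}(1) with $k=1$ for the remaining $n$.
\end{proof}

\end{document}
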